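\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\let\phi=\varphi
\def\GG{\mathbb G}
\def\PP{\mathbb P}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\res}{res}
\def\rmlabel{\upshape({\itshape \roman*\,})}

\begin{document}

\title[Nonexistence of large subgraphs in random hypergraphs]%
{The probability of nonexistence of large subgraphs in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $H$ be a $k$-graph of bounded degree with at most $n$ vertices, and
  let $p_c$ be the threshold for the appearance of~$H$ in the binomial
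  random $k$-graph $\GG^{(k)}(n,p)$.  For any $\eta>0$ and
  $n^{\eta}p_c\le p\le 1/2$, we prove that $\GG^{(k)}(n,p)$ is $H$-free with
  probability $\exp(-\Theta(\Lambda))$, where $\Lambda$ is an explicit
  function of the expected numbers of small rooted subgraphs.  The factor
  $n^\eta$ cannot be replaced by any factor $n^{o(1)}$.  The corresponding
  estimate for graphs of fixed size is a theorem of Janson, \L uczak and
  Ruci\'nski.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Small subgraphs}
How unlikely is it that a random graph avoids a given graph~$H$?  Bounds on
this probability are needed whenever one takes a union bound over many
embedding problems.  For a fixed graph~$H$ and the binomial random graph
$\GG(n,p)$, the order of the exponent was found by Janson, \L uczak and
Ruci\'nski.  Write $v_F$ and $e_F$ for the numbers of vertices and edges
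of~$F$, and let $\Phi_H$ be the minimum of $n^{v_F}p^{e_F}$ over all
$F\subseteq H$ with $e_F>0$.

\begin{thm}\label{thm:JLR}\cite{JLR}
  Let $H$ be a fixed graph with at least one edge and let $p\le1/2$.  Then
  $\PP\big(H\not\subseteq\GG(n,p)\big)=\exp(-\Theta(\Phi_H))$.
\end{thm}

The upper bound comes from Janson's inequality, which is effective when two
random copies of~$H$ rarely share an edge.  This is no longer the case when
$H$ has linearly many edges.  The formula itself also breaks down: for a
Hamilton cycle and constant~$p$ it would give an exponent of order~$n^2$,
whereas a given vertex is isolated with probability $\exp(-\Theta(n))$.

\subsection{Large subgraphs}
A \emph{$k$-graph} is a $k$-uniform hypergraph, and $\GG^{(k)}(n,p)$ is the
$k$-graph on~$[n]$ whose edges are present independently with
probability~$p$.  For a $k$-graph $H$ with at most $n$ vertices and at least
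one edge, the \emph{threshold} $p_c(H)$ is the value of~$p$ at which
$\GG^{(k)}(n,p)$ contains a copy of~$H$ with probability~$1/2$.  Johansson,
Kahn and Vu~\cite{JKV} found the thresholds for clique factors and for
perfect matchings in hypergraphs.  The theorems of Frankston, Kahn, Narayanan
and Park~\cite{FKNP} and of Park and Pham~\cite{PP} locate $p_c(H)$ up to a
logarithmic factor for every~$H$.

Less is known about the probability of failure above the threshold.  Multiple
exposure bounds it by $2^{-\lfloor p/p_c(H)\rfloor}$, which is often far from
the truth.  McDiarmid and Yolov~\cite{MY} studied this probability for
Hamilton cycles, and Alon and Krivelevich then determined it asymptotically.

\begin{thm}\label{thm:AK}\cite{AK}
  For every $p=p(n)$, the probability that $\GG(n,p)$ has no Hamilton cycle
  is $(1+o(1))\,\PP\big(\delta(\GG(n,p))<2\big)$.
\end{thm}

An analogous statement for perfect matchings in graphs is also given
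in~\cite{AK}.  Recently, Yan~\cite{Yan} determined the order of the exponent
for clique factors in sparse random graphs, and for clique tilings that leave
$o(n)$ vertices uncovered.

We determine the order of the exponent for all graphs and hypergraphs of
bounded degree, of any order.  By adding isolated vertices, we may assume
that $H$ has exactly $n$ vertices.  We call a $k$-graph \emph{connected} if it
has an edge and any two of its vertices are joined by a sequence of edges in
which consecutive edges intersect.  For a connected $k$-graph~$F$ and a
vertex $x\in V(H)$, let
\[
  \phi_F:=n^{v_F-1}p^{e_F}
  \qquad\text{and}\qquad
  \phi(x):=\min\{\phi_F\colon F\subseteq H\text{ is connected and }x\in V(F)\},
\]
with $\phi(x):=\infty$ if $x$ is isolated.  Label the vertices of~$H$ so that
$\phi(x_1)\ge\dots\ge\phi(x_n)$, and set
\begin{equation}\label{eq:Lambda}
  \Lambda=\Lambda_H(n,p):=\min_{1\le i\le n} i\,\phi(x_i).
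\end{equation}
This quantity describes a simple obstruction.  With probability
$\exp(-O(i\,\phi(x_i)))$, none of $i$ given vertices can play the role of any
of $x_i,\dots,x_n$, and only $i-1$ other roles exist.  Our main result says
that no obstruction is cheaper by more than a constant factor in the
exponent.

\begin{thm}[Main result]\label{main}
  For all integers $k\ge2$ and $\Delta\ge1$ and every $\eta>0$, there are
  $c,C>0$ such that the following holds for all sufficiently large~$n$.
  Let $H$ be a $k$-graph on $n$ vertices with at least one edge, in which
  every vertex lies in at most $\Delta$ edges.  If
  \begin{equation}\label{eq:range}
    n^{\eta}p_c(H)\le p\le1/2,
  \end{equation}
  then
  \[
    e^{-C\Lambda}\le\PP\big(H\not\subseteq\GG^{(k)}(n,p)\big)\le e^{-c\Lambda}.
  \]
\end{thm}

Nothing is assumed about $H$ beyond the degree bound; for instance, it may be
a spanning expander.  The following special cases illustrate the formula in
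the range~\eqref{eq:range}.
\begin{enumerate}[label={(\alph*)}]
\item If $H$ has boundedly many edges, then $\Lambda=\Theta(\Phi_H)$, as in
  Theorem~\ref{thm:JLR}.
\item If $H$ consists of $s\le n/2$ isolated vertices and disjoint copies of
  a fixed connected $k$-graph~$F$, then $\Lambda$ has the order of
  $\min\{(s+1)\max_x\phi(x),\,n\min_x\phi(x)\}$, where $x$ ranges over one
  copy of~$F$.
\item\label{ex:power} If $H$ is the $r$th power of a tight Hamilton cycle,
  then $\Lambda=n^{k-1}p$ (see Section~\ref{sec:concluding}).
\end{enumerate}
Theorems~\ref{thm:JLR} and~\ref{thm:AK} hold closer to the threshold than
Theorem~\ref{main} does.  For general~$H$, however, the lower bound
in~\eqref{eq:range} is best possible: we show in
Section~\ref{sec:concluding} that $n^\eta$ cannot be replaced by any function
of the form~$n^{o(1)}$.

The same parameter governs \emph{global resilience} in the sense of Sudakov
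and Vu~\cite{SV}.  Let $\res_H(G)$ be the least number of edges whose deletion
from~$G$ destroys all copies of~$H$.

\begin{cor}\label{cor:res}
  Under the hypotheses of Theorem~\ref{main}, we have
  $\res_H\big(\GG^{(k)}(n,p)\big)=\Theta(\Lambda)$ with probability $1-o(1)$.
  The implicit constants depend only on $k$, $\Delta$ and~$\eta$.
\end{cor}

The proof of Theorem~\ref{main} has two parts.  We first show that, if
$\GG^{(k)}(n,p)$ is $H$-free with probability at least~$e^{-L}$, then the
copies of~$H$ have a cover consisting of bounded sets of total weight~$O(L)$
and further sets of negligible weight.  For this we run the minimal fragment
argument of Park and Pham~\cite{PP} under a tilted measure, and finish with a
result of Campos and Samotij~\cite{CS}.  The problem of obtaining covers from
exponentially small probabilities was raised in~\cite{CS} and is the subject
of a conjecture of Campos and Cheng.  See~\cite{CPP,CSC} for recent work on
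it; the Park--Pham argument is also adapted to this purpose in~\cite{CPP}.  We
claim no priority for this principle, and we prove the form that we need, in
which only a constant factor is lost on bounded sets.  In the second part, we
find a copy of~$H$ that escapes any such cover when $L$ is a small multiple
of~$\Lambda$.  Here we assign the vertices of large weight to well separated
vertices of~$H$ with large~$\phi$, and apply the local lemma to the rest.  For
a use of covers in the related problem of universality, see~\cite{Univ}.

Section~\ref{sec:covers} deals with general set systems and contains
Lemma~\ref{lm:cover} (Covering Lemma).  In Section~\ref{sec:embed} we prove
Lemma~\ref{lm:embed} (Embedding Lemma).  Theorem~\ref{main} and
Corollary~\ref{cor:res} are derived in Section~\ref{sec:main}, and
Section~\ref{sec:concluding} discusses examples and the range of~$p$.  All
logarithms are natural.

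\section{Covers of set systems}\label{sec:covers}

In this section $X$ is a set of size~$N$, and $X_p$ is the random subset that
contains each element independently with probability~$p$.  For a family
$\cH$ of subsets of~$X$, let
\[
  u_p(\cH):=\PP(X_p\text{ contains no member of }\cH)
  \qquad\text{and}\qquad
  w_p(\cH):=\sum_{S\in\cH}p^{|S|}.
\]
The family $\cH$ is \emph{$m$-bounded} if its members have size at most~$m$.
A family $\cG$ of non-empty sets \emph{covers} $\cH$ if every member of~$\cH$
contains a member of~$\cG$.  We use the following facts, proved
in~\cite{CS} (see Section~1.3 there) by means of the inequalities of Harris
and Janson.

\begin{prop}\label{prop:CS}\cite{CS}
  Let $\cH$ be a family of subsets of~$X$.
  \begin{enumerate}[label=\rmlabel]
  \item\label{CS:i} If $\cG$ covers $\cH$ and $0<p\le1/2$, then
    $u_p(\cH)\ge\exp(-2w_p(\cG))$.
  \item\label{CS:ii} If all members of $\cH$ have size $r\ge1$ and
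    $0<p<1/(4r)$, then $\cH$ has a cover $\cG$ with
    $u_p(\cH)\le\exp\big(-w_{p/(4r^2)}(\cG)/8\big)$.
  \end{enumerate}
\end{prop}

Part~\ref{CS:ii} is too wasteful for large~$r$.  The next lemma reduces the
size of the sets while keeping control of~$u_p$.

\begin{lemma}\label{lm:step}
  Let $N\ge3$, $1\le d<m\le N$ and $2\le j\le N$ be integers.  Let
  $0<\rho<1$ and write $p_i:=1-(1-\rho)^i$.  Suppose that $\cH$ is
  $m$-bounded and $u_{p_j}(\cH)\ge e^{-L}$, and set
  \[
    L':=\Big(1+\frac{2\log N}{j}\Big)L+6\log N.
  \]
  Then $\cH$ has a cover $\cH'\cup\cG$ such that
  \begin{enumerate}[label=\rmlabel]
  \item $\cH'$ is $(m-d)$-bounded and $u_{p_{j-1}}(\cH')\ge e^{-L'}$;
  \item all members of $\cG$ have size greater than $m-d$, and
    $w_\rho(\cG)\le8^mN^d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
Call a set \emph{independent} if it contains no member of~$\cH$.  Let $\mu$ be
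the law of~$X_\rho$, let $\theta:=1/(2\log N)$, and for $W\subseteq X$ define
\[
  h(W):=\PP(W\cup X_{p_{j-1}}\text{ is independent})
  \qquad\text{and}\qquad
  \nu(W):=\frac{\mu(W)h(W)^\theta}{Z},
\]
where $Z:=\sum_W\mu(W)h(W)^\theta$.  The two families will be built from a
set $W$ drawn from~$\nu$.

We first show that $h(W)$ is usually not too small.  Let $W_1,\dots,W_j$ be
sampled independently from~$\mu$.  Their union has the law of~$X_{p_j}$, so it
is an independent set with probability at least~$e^{-L}$.  Let
$\cD:=\{W\colon h(W)\ge e^{-L}/(2j)\}$.  For each~$i$, the probability that
the union is independent and $W_i\notin\cD$ is at most $e^{-L}/(2j)$.  Hence
$\mu(\cD)^j\ge e^{-L}/2$, and so
$Z\ge e^{-(L+1)/j}\big(e^{-L}/(2j)\big)^\theta$.  Since
$\theta(L'-L)=L/j+3$ and $4j\le N^3$, we obtain
\begin{equation}\label{eq:h}
  \nu\big(\{W\colon h(W)<2e^{-L'}\}\big)\le\frac{(2e^{-L'})^\theta}{Z}
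  \le\exp\Big(\theta\log(4j)+\frac1j-3\Big)\le\frac1e.
\end{equation}

Now fix $W$ with $h(W)>0$, and let
\[
  \cH'(W):=\big\{T\subseteq X\setminus W\colon |T|\le m-d
  \text{ and }h(W\cup T)<N^{-2|T|}h(W)\big\}.
\]
This family does not contain the empty set.  For $T\in\cH'(W)$, the
probability that $T\subseteq X_{p_{j-1}}$ and $W\cup X_{p_{j-1}}$ is
independent is at most $h(W\cup T)<N^{-2|T|}h(W)$.  There are at most $N^i$
sets of size~$i$, and therefore
\begin{equation}\label{eq:u}
  u_{p_{j-1}}(\cH'(W))\ge h(W)-h(W)\sum_{i\ge1}N^{-i}\ge h(W)/2.
\end{equation}

Call $T\subseteq X\setminus W$ a \emph{minimal fragment} of~$W$ if it is
inclusion-minimal subject to $W\cup T$ not being independent.  Let $\cG(W)$
consist of the minimal fragments of size at most~$m$ that contain no member
of~$\cH'(W)$.  For every $S\in\cH$ the set $S\setminus W$ contains a minimal
fragment, so $\cH'(W)\cup\cG(W)$ covers~$\cH$.  If $T\in\cG(W)$, then
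$h(W\cup T)=0$ and $T\notin\cH'(W)$, whence $|T|>m-d$.

It remains to bound the weight of~$\cG(W)$.  For each pair $(W,T)$ with
$h(W)>0$ and $T\in\cG(W)$, fix a subset $T'\subseteq T$ of size $m-d$.  As
$T'\notin\cH'(W)$, we have $h(W)\le N^{2m}h(W\cup T')$.  Moreover,
$\mu(W)\rho^{|T|}\le\mu(W\cup T')$.  By the choice of~$\theta$,
\begin{equation}\label{eq:switch}
  \nu(W)\rho^{|T|}\le e^m\nu(W\cup T').
\end{equation}
We claim that each set $U\subseteq X$ equals $W\cup T'$ for at most $2^mN^d$
pairs $(W,T)$.  The non-empty set $T\setminus T'$ has at most $d$ elements, so
it can be chosen in at most $N^d$ ways.  This choice determines $W\cup T$.
Fix any $S\in\cH$ contained in this union.  The minimality of~$T$ gives
$T=S\setminus W\subseteq S$.  Thus there are at most $2^m$ choices for~$T$,
and $T$ then determines~$W$.  This proves the claim.

Summing~\eqref{eq:switch} over all pairs, we see that the expectation of
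$w_\rho(\cG(W))$ under~$\nu$ is at most $(2e)^mN^d$.  This is at most
$8^mN^d/2$, because $m\ge2$.  By Markov's inequality and~\eqref{eq:h}, some
$W$ satisfies both $w_\rho(\cG(W))\le8^mN^d$ and $h(W)\ge2e^{-L'}$.  In view
of~\eqref{eq:u}, the families $\cH'(W)$ and $\cG(W)$ are as required.
\end{proof}

\begin{lemma}[Covering Lemma]\label{lm:cover}
  For every integer $b\ge4$ there is $C_b>0$ such that the following holds
  for all sufficiently large~$N$.  Suppose $0<p\le1/2$, $L\ge\log^3N$ and
  $u_p(\cH)\ge e^{-L}$.  Then $\cH$ has a cover $\cG_1\cup\cG_2$ such that
  $\cG_1$ is $b$-bounded,
  \[
    w_p(\cG_1)\le C_bL\qquad\text{and}\qquad w_q(\cG_2)\le1,
    \quad\text{where } q:=\frac{p}{N^{4/b}\log^4N}.
  \]
\end{lemma}

\begin{proof}
Let $t:=\lceil\log^3N\rceil$ and define $\rho$ by $(1-\rho)^t=1-p$, so that
$\rho\ge p/t$.  We apply Lemma~\ref{lm:step} repeatedly, starting from $\cH$
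with $m=N$ and $j=t$.  As long as $m>b$, we take $d:=\lceil m/b\rceil$, add
the resulting family $\cG$ to~$\cG_2$, and replace $(\cH,m,j,L)$ by
$(\cH',m-d,j-1,L')$.

Each step multiplies $m$ by at most $1-1/b$.  Hence the number of steps is
some $R\le b\log N$, and $j\ge t/2$ throughout.  The final family $\cH^*$ is
$b$-bounded, and $\cH^*\cup\cG_2$ covers the original family.  In terms of the
original~$L$, the final value of the last parameter is at most
\[
  \Big(1+\frac{4\log N}{t}\Big)^R(L+6R\log N)\le4L.
\]
Since $p_j\ge1-\sqrt{1-p}\ge p/2$ for $j\ge t/2$, we conclude that
$u_{p/2}(\cH^*)\ge e^{-4L}$.

In each step $d\le2m/b\le m/2$, so the members of $\cG$ have size greater
than~$m/2$.  For large~$N$ we have $q/\rho\le N^{-4/b}/256$, and thus
\[
  w_q(\cG)\le(q/\rho)^{m/2}\,8^mN^{2m/b}\le2^{-m}.
\]
Different steps have different values of~$m$, so $w_q(\cG_2)\le1$.

Finally, for each $r\in[b]$ we apply Proposition~\ref{prop:CS}\,\ref{CS:ii},
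with $p/(4b)$ in place of~$p$, to the members of $\cH^*$ of size~$r$.  This
gives a cover $\cG^{r}$ of these members with
$w_{p/(16b^3)}(\cG^{r})\le32L$, and we may discard its sets of size greater
than~$r$.  The family $\cG_1:=\cG^1\cup\dots\cup\cG^b$ covers~$\cH^*$ and
satisfies $w_p(\cG_1)\le32b(16b^3)^bL$.
\end{proof}

\section{The Embedding Lemma}\label{sec:embed}

Throughout this section $k$, $\Delta$ and $0<\eta\le1$ are fixed, $n$ is
sufficiently large, and $H$ and $p$ satisfy the hypotheses of
Theorem~\ref{main}.  We write
\[
  \gamma:=\eta^2/10\qquad\text{and}\qquad K:=12k\Delta.
\]

\subsection{Counting subgraphs of $H$}
An \emph{embedding} of $F$ into $H$ is an injection $V(F)\to V(H)$ that maps
edges to edges.  The \emph{distance} between two vertices is the least number
of edges in a sequence that joins them.  In~$H$, at most $(k\Delta)^i$
vertices are within distance~$i$ of a given vertex.  Similarly, if $F$ is
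connected and the image of one of its vertices is prescribed, then $F$ has at
most $(k\Delta)^{v_F}$ embeddings into~$H$.  Note also that,
by~\eqref{eq:Lambda},
\begin{equation}\label{eq:trivial}
  \phi(x_i)\ge\Lambda/i\ \text{ for all }i,
  \qquad\text{and}\qquad
  \phi_F\ge\Lambda/n\ \text{ for all connected }F\subseteq H.
\end{equation}
The following proposition collects all that we need from the lower bound
in~\eqref{eq:range}.

\begin{prop}\label{prop:H}
  The following statements hold.
  \begin{enumerate}[label=\rmlabel]
  \item\label{H:i} Every connected $k$-graph $F$ has at most
    $2n^{v_F}(n^{-\eta}p)^{e_F}$ embeddings into~$H$.  In particular, if
    $F\subseteq H$, then $\phi_F\ge n^{\eta e_F-1}/2$.
  \item\label{H:ii} If $x$ is not isolated, then the minimum defining
    $\phi(x)$ is attained by a subgraph with at most $k/\eta$ edges.
  \item\label{H:iii} We have $\phi(x_i)\ge n^{\eta/2}$ for all $i\le n/2$,
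    and $\Lambda\ge n^{\eta/2}$.
  \end{enumerate}
\end{prop}

\begin{proof}
The expected number of embeddings of $F$ into $\GG^{(k)}(n,p_c(H))$ is at most
$n^{v_F}p_c(H)^{e_F}$.  It is also at least half the number of embeddings
of~$F$ into~$H$.  This gives~\ref{H:i}.  If $F$ attains the minimum for~$x$,
then comparison with a single edge yields
$n^{\eta e_F-1}/2\le\phi_F\le n^{k-1}/2$, which gives~\ref{H:ii}.

For~\ref{H:iii}, suppose that $\phi(x_i)<n^{\eta/2}$ for some $i\le n/2$.
Then at least $n/2$ vertices lie in connected subgraphs $F$ with
$e_F\le k/\eta$ and $\phi_F<n^{\eta/2}$.  There are boundedly many isomorphism
types of such~$F$, so one of them has $\Omega(n)$ embeddings into~$H$.
However, by~\ref{H:i} it has at most $2n^{1-\eta}\phi_F\le2n^{1-\eta/2}$
embeddings, a contradiction.  Finally, \ref{H:i} gives
$i\,\phi(x_i)\ge n^\eta/4$ for $i>n/2$, and so $\Lambda\ge n^{\eta/2}$.
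\end{proof}

\subsection{Escaping a cover}
Let $A$ and $A'$ be disjoint sets of the same size~$n'$.  A \emph{matching} is
a set of disjoint pairs, each with one element in~$A$ and one in~$A'$.  A
uniformly random bijection $A\to A'$ extends a matching $M$ with probability
$P_M:=(n'-|M|)!/n'!\le(e/n')^{|M|}$.  Two matchings \emph{conflict} if their
union is not a matching.  Lu and Sz\'ekely~\cite{LS} proved that conflicts
define a negative dependency graph for these events.  By the lopsided local
lemma~\cite{ES}, some bijection extends no member of a family $\cM$ of
matchings, provided that there are $z_M\in[0,1)$ with
\begin{equation}\label{eq:LLL}
  P_M\le z_M\prod_{M'\in\cM\text{ in conflict with }M}(1-z_{M'})
  \qquad\text{for all }M\in\cM.
\end{equation}

\begin{prop}\label{prop:LLL}
  Suppose $n'\ge n/2$ and let $\cM$ be a family of non-empty matchings.
  Define the \emph{load} of an element of $A\cup A'$ as the sum of
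  $(12/n)^{|M|}$ over all $M\in\cM$ that use it.  If all loads are at
  most~$1/4$, then some bijection $A\to A'$ extends no member of~$\cM$.
\end{prop}

\begin{proof}
Take $z_M:=(12/n)^{|M|}\ge2^{|M|}P_M$.  A matching in conflict with~$M$ uses
one of the $2|M|$ elements used by~$M$.  Hence the product in~\eqref{eq:LLL}
is at least $(3/4)^{2|M|}\ge2^{-|M|}$.
\end{proof}

We regard a subset of $\binom{[n]}k$ as a $k$-graph without isolated
vertices.

\begin{lemma}[Embedding Lemma]\label{lm:embed}
  For every integer $b\ge2/\eta$ there is $\delta=\delta(b,k,\Delta)>0$ such
  that the following holds for all sufficiently large~$n$.  Let $\cG_1$ and
  $\cG_2$ be families of non-empty subsets of $\binom{[n]}k$ such that
  $\cG_1$ is $b$-bounded,
  \[
    w_p(\cG_1)\le\delta\Lambda\qquad\text{and}\qquad
    w_{n^{-\gamma}p}(\cG_2)\le1.
  \]
  Then some copy of $H$ on $[n]$ contains no member of $\cG_1\cup\cG_2$.
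\end{lemma}

\begin{proof}
Set
\[
  B:=(k\Delta)^{2b},\qquad D:=K^{kb},\qquad
  \delta:=\frac1{16kbBD},\qquad s:=\Big\lfloor\frac n{2B}\Big\rfloor.
\]
We first decide the roles of the $s$ vertices of $[n]$ that carry the most
weight, and then apply Proposition~\ref{prop:LLL} to the other vertices.

Choose $y_1,\dots,y_s\in V(H)$ at pairwise distance greater than $2b$, with
$y_i\in\{x_1,\dots,x_{Bi}\}$.  This can be done greedily, since the first
$i-1$ choices exclude at most $B(i-1)$ vertices.  As $Bi\le n/2$, it follows
from~\eqref{eq:trivial} and Proposition~\ref{prop:H}\,\ref{H:iii} that
\begin{equation}\label{eq:y}
  \phi(y_i)\ge\max\big\{\Lambda/(Bi),\,n^{\eta/2}\big\}.
\end{equation}
For $v\in[n]$, let $g(v)$ be the sum of $p^{e_T}$ over all $T\in\cG_1$ with
$v\in V(T)$.  Enumerate $[n]$ as $v_1,\dots,v_n$ so that
$g(v_1)\ge\dots\ge g(v_n)$.  Members of $\cG_1$ have at most $kb$ vertices, so
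$g(v_i)\le kb\delta\Lambda/i$.  Consequently,
\begin{equation}\label{eq:g}
  g(v_i)\le kbB\delta\,\phi(y_i)\ \text{ for }i\le s,
  \qquad\text{and}\qquad
  g(v_i)\le2kbB\delta\Lambda/n\ \text{ for }i>s.
\end{equation}

We call $v_1,\dots,v_s$ and $y_1,\dots,y_s$ \emph{pinned}, and all other
vertices of $[n]$ and $V(H)$ \emph{free}.  An embedding $\psi$ of
$T\subseteq\binom{[n]}k$ into~$H$ is \emph{admissible} if $\psi(v_i)=y_i$ for
every pinned $v_i\in V(T)$ and $\psi$ maps free vertices to free vertices.
The restriction of $\psi$ to the free vertices is a matching.  It is non-empty
when $T$ is, because no edge of $H$ contains two pinned vertices.  Let $\cM$
consist of the matchings that arise in this way from
$T\in\cG_1\cup\cG_2$.

Suppose that a bijection between the free vertices of $[n]$ and those of $H$
extends no member of~$\cM$.  Together with the pairs $v_iy_i$, it defines a
copy of $H$ on $[n]$ that contains no member of $\cG_1\cup\cG_2$.  By
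Proposition~\ref{prop:LLL}, it therefore suffices to show that all loads are
at most~$1/4$.

For $T\subseteq\binom{[n]}k$ with $f$ free vertices, let $\sigma(T)$ be
$(12/n)^f$ times the number of admissible embeddings of~$T$.  Thus $T$
contributes at most $\sigma(T)$ to any load.  Moreover, $\sigma(T)$ is at most
the product of $\sigma(F)$ over the components $F$ of~$T$.  If $F$ is
connected and has $a$ pinned vertices, then
\begin{equation}\label{eq:sigmaF}
  \sigma(F)\le
  \begin{cases}
    K^{v_F}p^{e_F}/\phi_F&\text{if }a\le1,\\
    n^{a-1}K^{v_F}p^{e_F}/\phi_F&\text{if }a\ge2.
  \end{cases}
\end{equation}
Indeed, $F$ has $v_F-a$ free vertices, and the number of admissible embeddings
is at most $n(k\Delta)^{v_F}$ if $a=0$ and at most $(k\Delta)^{v_F}$ if
$a\ge1$.

We claim that
\begin{equation}\label{eq:sigma}
  \sigma(T)\le(n^{-2\gamma}p)^{e_T}\qquad
  \text{for every }T\subseteq\tbinom{[n]}k.
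\end{equation}
It is enough to consider a connected $F$ that has an admissible embedding.
Since $v_F\le ke_F$ and $2\gamma<\eta^2/4$, it is also enough to show that
\begin{equation}\label{eq:goal}
  \sigma(F)\le2K^{v_F}\big(n^{-\eta^2/4}p\big)^{e_F}.
\end{equation}
Again let $a$ be the number of pinned vertices of~$F$.
\begin{enumerate}[label={(\alph*)}]
\item If $a=0$, then \eqref{eq:goal} follows from
  Proposition~\ref{prop:H}\,\ref{H:i}.
\item Let $a=1$, and let $v_i$ be the pinned vertex.  If $e_F\le2/\eta$, then
  $\phi_F\ge\phi(y_i)\ge n^{\eta/2}\ge n^{\eta^2e_F/4}$ by~\eqref{eq:y}.  If
  $e_F>2/\eta$, then $\phi_F\ge n^{\eta e_F/2}/2$ by
  Proposition~\ref{prop:H}\,\ref{H:i}.  In both cases \eqref{eq:goal} follows
  from~\eqref{eq:sigmaF}.
\item Let $a\ge2$.  Since $F$ has an admissible embedding, its pinned
  vertices are at pairwise distance greater than $2b$ in~$F$.  For each of
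  them, take the first $b$ edges of a shortest sequence of edges leading to
  another one.  These $ab$ edges are distinct, so $a\le e_F/b\le\eta e_F/2$.
  Proposition~\ref{prop:H}\,\ref{H:i} now gives
  $n^{a-1}/\phi_F\le2n^{-\eta e_F/2}$, and \eqref{eq:goal} follows
  from~\eqref{eq:sigmaF}.
\end{enumerate}
This proves~\eqref{eq:sigma}.  In particular, the contribution of $\cG_2$ to
any load is at most
\[
  \sum_{T\in\cG_2}\sigma(T)\le n^{-\gamma}w_{n^{-\gamma}p}(\cG_2)\le1/8.
\]

We turn to~$\cG_1$, and consider only its members that have an admissible
embedding.  If $T$ is such a member and $F$ is a component of~$T$, then $F$
has at most $b$ edges, and hence at most one pinned vertex.  Applying
\eqref{eq:sigmaF} to $F$ and \eqref{eq:sigma} to the rest of~$T$, we get
\begin{equation}\label{eq:small}
  \sigma(T)\le Dp^{e_T}/\phi_F\qquad\text{for every component $F$ of $T$.}
\end{equation}
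By~\eqref{eq:trivial}, \eqref{eq:g} and~\eqref{eq:small}, the contribution of
$\cG_1$ to the load of a free vertex $v\in[n]$ is at most
\[
  Dg(v)n/\Lambda\le2kbBD\delta=1/8.
\]

Now let $x\in V(H)$ be free.  Its load from $\cG_1$ comes from triples
$(T,v,\psi)$, where $T\in\cG_1$, $v\in V(T)$, and $\psi$ is an admissible
embedding of~$T$ with $\psi(v)=x$.  Let $F$ be the component of $T$
containing~$v$.

Consider first the triples in which $F$ has no pinned vertex.  Given $T$
and~$v$, there are at most $(k\Delta)^{v_F}$ choices for the restriction
of~$\psi$ to~$F$.  Using \eqref{eq:sigma} for the rest of~$T$, we see that
the pair $(T,v)$ contributes at most
\[
  K^{v_F}n^{-v_F}p^{e_T-e_F}\le\frac{Dp^{e_T}}{n\phi_F}
  \le\frac{Dp^{e_T}}{\Lambda}.
\]
The sum over all pairs is at most $kbD\delta\le1/16$.

In the remaining triples $F$ contains a pinned vertex~$v_i$, and then $y_i$ is
within distance $b$ of~$x$.  At most one index $i$ has this property.  Since
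$\phi_F\ge\phi(y_i)$, it follows from~\eqref{eq:g} and~\eqref{eq:small} that
these triples contribute at most
\[
  Dg(v_i)/\phi(y_i)\le kbBD\delta=1/16.
\]
Hence every load is at most~$1/4$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The lower bound comes from an explicit cover, and the upper bound from
Lemmas~\ref{lm:cover} and~\ref{lm:embed}.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\eta\le1$.  Let $X:=\binom{[n]}k$ and $N:=\binom nk$, and
let $\cH$ be the family of edge sets of the copies of~$H$ on~$[n]$.  We have
to estimate $u_p(\cH)$.

Choose $i$ with $\Lambda=i\,\phi(x_i)$.  Let $\cG_0$ consist of all connected
$F\subseteq X$ that contain a vertex of $[i]$ and satisfy $e_F\le k/\eta$ and
$\phi_F\le\phi(x_i)$.  In any copy of $H$ on~$[n]$, some vertex of $[i]$ is the
image of a vertex $x_j$ with $j\ge i$.  Since
$\phi(x_j)\le\phi(x_i)<\infty$, Proposition~\ref{prop:H}\,\ref{H:ii} shows
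that $\cG_0$ covers~$\cH$.  The members of $\cG_0$ have boundedly many
isomorphism types, and each type $F$ contributes at most
$i\,v_F\phi_F\le v_F\Lambda$ to $w_p(\cG_0)$.  Thus
\begin{equation}\label{eq:G0}
  w_p(\cG_0)\le C_0\Lambda
\end{equation}
for some $C_0=C_0(k,\eta)$, and Proposition~\ref{prop:CS}\,\ref{CS:i} gives
$u_p(\cH)\ge e^{-2C_0\Lambda}$.

For the upper bound, let $\gamma=\eta^2/10$ and $b:=\lceil8k/\gamma\rceil$.
Take $C_b$ from Lemma~\ref{lm:cover} and $\delta$ from Lemma~\ref{lm:embed},
and set $c:=\delta/C_b$ and $L:=c\Lambda$.  By
Proposition~\ref{prop:H}\,\ref{H:iii}, we have $L\ge\log^3N$ for large~$n$.
Suppose that $u_p(\cH)\ge e^{-L}$.  Since
$N^{4/b}\log^4N\le n^{\gamma/2}\log^4N\le n^\gamma$, Lemma~\ref{lm:cover}
yields a cover $\cG_1\cup\cG_2$ of $\cH$ such that $\cG_1$ is $b$-bounded,
\[
  w_p(\cG_1)\le C_bL=\delta\Lambda\qquad\text{and}\qquad
  w_{n^{-\gamma}p}(\cG_2)\le1.
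\]
By Lemma~\ref{lm:embed}, some member of $\cH$ contains no member of
$\cG_1\cup\cG_2$.  This contradiction shows that $u_p(\cH)<e^{-c\Lambda}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
Again assume $\eta\le1$, and let $G:=\GG^{(k)}(n,p)$.  Recall that
$\Lambda\ge n^{\eta/2}$.  Let $\cG_0$ be the cover in~\eqref{eq:G0} and let
$\ell:=\lceil3C_0\Lambda\rceil$.  The probability that $G$ contains $\ell$
pairwise edge-disjoint members of $\cG_0$ is at most
$w_p(\cG_0)^\ell/\ell!\le(e/3)^\ell=o(1)$.  Deleting the edges of a maximal
collection of edge-disjoint members in~$G$ destroys all members of~$\cG_0$,
and hence all copies of~$H$.  So $\res_H(G)\le k\ell/\eta=O(\Lambda)$ with
probability $1-o(1)$.

For the lower bound, note that $p/2\ge n^{\eta/2}p_c(H)$.
Proposition~\ref{prop:H}\,\ref{H:ii}, applied with $p/2$ and $\eta/2$, shows
that halving $p$ divides each $\phi(x)$ by at most $2^{2k/\eta}$.  Hence
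$\Lambda_H(n,p/2)\ge2^{-2k/\eta}\Lambda$.  By Theorem~\ref{main}, there is
$c'=c'(k,\Delta,\eta)>0$ such that $\GG^{(k)}(n,p/2)$ is $H$-free with
probability at most $e^{-c'\Lambda}$.  We can generate $\GG^{(k)}(n,p/2)$ by
deleting each edge of $G$ independently with probability~$1/2$, and therefore
\[
  2^{-c'\Lambda}\,\PP\big(\res_H(G)\le c'\Lambda\big)\le e^{-c'\Lambda}.
\]
Thus $\res_H(G)>c'\Lambda$ with probability $1-o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We first verify example~\ref{ex:power} from the introduction.  In the $r$th
power of a tight Hamilton cycle, the vertices are arranged cyclically and the
edges are the $k$-sets that lie within $k+r-1$ consecutive vertices.  There
are $dn$ edges, where $d:=\binom{k+r-2}{k-1}$, so
Proposition~\ref{prop:H}\,\ref{H:i} with $F=H$ gives $np^d\ge1$.  A connected
subgraph $F$ of bounded size lies in a short segment of the cycle.  Order its
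vertices along this segment.  The first $k$ of them span at most one edge, and
each later one is the last vertex of at most $d$ edges.  Hence
$e_F\le1+d(v_F-k)$ and
\[
  \phi_F\ge n^{k-1}p\,(np^d)^{v_F-k}\ge n^{k-1}p.
\]
Equality holds for a single edge, so $\Lambda=n^{k-1}p$ by
Proposition~\ref{prop:H}\,\ref{H:ii}.

Next we show that the factor $n^\eta$ in~\eqref{eq:range} is needed, even for
graphs.  Let $\omega=\omega(n)$ be any function with
$\log^2n\le\omega=n^{o(1)}$, and let $p:=\omega n^{-1/2}$.  Let $\ell$ be the
largest integer with $\ell\equiv n\pmod4$ and $\omega^{2\ell}\le n^{1/4}$.
Then $\ell\to\infty$ and $\ell\le\log n$.  Let $H$ be the disjoint union of the
square of a path on $\ell$ vertices and $(n-\ell)/4$ copies of~$K_4$.  We have
$p_c(H)\le n^{-1/2}\log^2n$: expose the edges in two rounds, find the squared
path greedily in the first, and use~\cite{JKV} in the second.  Thus
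$p/p_c(H)\ge\omega/\log^2n$, which can be made larger than any given function
of the form~$n^{o(1)}$.

Here $\phi(x)=np$ on the squared path and $\phi(x)=n^3p^6=\omega^6$ on the
cliques, so $\Lambda=(\ell+1)\omega^6$.  Fix two vertices $u,v\in[n]$.  Every
copy of $H$ on $[n]$ contains a $K_4$ through $u$ or~$v$, or else the square of
a path from $u$ to $v$ with at most $\ell$ vertices.  These graphs form a
cover of $p$-weight at most
\[
  2\binom n3p^6+\sum_{j=2}^{\ell}n^{j-2}p^{2j-3}
  \le\frac{\omega^6}3+n^{-1/2}\omega^{2\ell}\le\omega^6.
\]
By Proposition~\ref{prop:CS}\,\ref{CS:i}, the graph $\GG(n,p)$ is $H$-free
with probability at least $\exp(-2\omega^6)=\exp(-o(\Lambda))$.

In this example the cheaper obstruction uses subgraphs with two roots.  This
suggests the following problem.

\begin{question}
  Let $H$ be a $k$-graph of bounded degree and suppose that $p/p_c(H)$ is at
  least a sufficiently large power of $\log n$.  Can the order of
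  $\log\PP\big(H\not\subseteq\GG^{(k)}(n,p)\big)$ be expressed in terms of
  expected numbers of subgraphs with several roots?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK}
Y.~Alon and M.~Krivelevich, \emph{Random graph's Hamiltonicity is strongly
  tied to its minimum degree}, Electron. J. Combin. \textbf{27} (2020);
arXiv:1810.04987.

\bibitem{CS}
M.~Campos and W.~Samotij, \emph{Towards an optimal hypergraph container
  lemma}, arXiv:2408.06617.

\bibitem{CPP}
\emph{Containers meets Park--Pham}, preprint, arXiv:2612.07914.

\bibitem{ES}
P.~Erd\H os and J.~Spencer, \emph{Lopsided Lov\'asz local lemma and Latin
  transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus
  fractional expectation-thresholds}, Ann. of Math. (2) \textbf{194} (2021),
475--495.

\bibitem{JLR}
S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{An exponential bound for the
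  probability of nonexistence of a specified subgraph in a random graph},
Random Graphs '87, Wiley, Chichester, 1990, pp.~73--87.

\bibitem{JKV}
A.~Johansson, J.~Kahn and V.~Vu, \emph{Factors in random graphs}, Random
Structures Algorithms \textbf{33} (2008), 1--28.

\bibitem{LS}
L.~Lu and L.~Sz\'ekely, \emph{Using Lov\'asz Local Lemma in the space of
  random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

\bibitem{MY}
C.~McDiarmid and N.~Yolov, \emph{Hamilton cycles, minimum degree, and
  bipartite holes}, J. Graph Theory \textbf{86} (2017), 277--285.

\bibitem{CSC}
\emph{On the Campos--Samotij--Cheng conjecture}, preprint, arXiv:2612.46948.

\bibitem{PP}
J.~Park and H.~T.~Pham, \emph{A proof of the Kahn--Kalai conjecture},
J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{SV}
B.~Sudakov and V.~H.~Vu, \emph{Local resilience of graphs}, Random Structures
Algorithms \textbf{33} (2008), 409--433.

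\bibitem{Univ}
\emph{Universality in random graphs via containers}, preprint,
arXiv:2612.11595.

\bibitem{Yan}
Z.~Yan, \emph{Exponential tails for factors and the chromatic number of random
  graphs}, arXiv:2609.12700.

\end{thebibliography}

\end{document}
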